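\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Deterministic resonance fluorescence photons beyond the re-excitation limit by subtraction of a matched coherent pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-level emitter with decay rate $\gamma$, inverted by a pulse of length $\tau$, emits a second photon with a probability of order $\gamma\tau$. We show theoretically that this error cancels completely at first order, without filtering or gating, if the pulse is a hyperbolic secant and a weak copy of it is subtracted from the fluorescence. The single photon probability $P_1$ is obtained in closed form and obeys $1-P_1\le0.54\,(\gamma\tau)^2$ for every pulse length. For short pulses $g^{(2)}(0)$ falls from $\gamma\tau$ to $1.22\,(\gamma\tau)^2$, and the indistinguishability error is quadratic as well. We also find the optimum over all drives with peak Rabi frequency $\Omega_m\gg\gamma$ and all subtracted fields: the least multi-photon probability of a deterministic source is $(21\pi^2/128-4/3)(\gamma/\Omega_m)^2$ to leading order. The cancellation persists in a microcavity of finite linewidth, and we quantify the effect of dephasing and imperfect interference.
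\end{abstract}

\section{Introduction}
Photonic quantum computers and networks need light pulses that contain exactly one photon, always in the same mode. Pulsed resonance fluorescence of a quantum dot (QD) is a leading way to produce them~\cite{He2013}. Unsleber \emph{et al.} combined this technique with a Purcell-enhancing micropillar and measured an extraction efficiency of $41.4\,\%$ with $g^{(2)}(0)=0.072$~\cite{Unsleber2015}. Cavities have improved greatly since then~\cite{Somaschi2016,Wang2019,Tomm2021}, and a system efficiency of $71.2\,\%$ has been reached together with $g^{(2)}(0)=0.0205$~\cite{Ding2025}.

One error survives even in a perfect device. The emitter can radiate during the pulse and be excited again, so that the multi-photon probability is linear in $\gamma\tau$, the decay rate times the pulse length~\cite{Fischer2018}. Purcell enhancement increases $\gamma$ and aggravates the problem. Pulse optimization~\cite{HeBarkai,Alhandhal2026} changes only the prefactor at a given peak Rabi frequency. Spectral filters~\cite{Sbresny2025}, time gates~\cite{Ates2012} and polarization selection of a precessing exciton~\cite{Alhandhal2026} improve the purity by discarding light. Two-photon excitation of the biexciton gives a $g^{(2)}(0)$ that is quadratic in $\gamma\tau$~\cite{Hanschke2018}, with measured values below $10^{-4}$~\cite{Schweickert2018}. It needs a third level, however, and the cascade limits the indistinguishability unless its lifetimes are engineered~\cite{Scholl2020,Heinisch2026}.

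Interference with laser light is another way to change photon statistics~\cite{Muller2016,Kim2024}, and it is known that a two-level atom can turn a coherent cavity field into an approximate displaced Fock state~\cite{Uria2020}. The work closest to ours is that of Gonz\'alez-Ruiz \emph{et al.}~\cite{Gonzalez2024}. They pointed out that the photon emitted during the pulse has a definite phase. For Gaussian pulses, in an ansatz with at most two emissions, they showed numerically that leaked laser light of the right phase can lower $g^{(2)}(0)$.

Here, we determine how far this interference can be taken. We give a pulse for which it removes the whole linear error, and solve that case exactly. The vacuum probability is then zero, and the multi-photon and indistinguishability errors are both quadratic in $\gamma\tau$. To our knowledge, no earlier scheme for a laser-driven two-level emitter achieves this without discarding photons. We then prove a sharp lower bound for all drives and all coherent reference fields. These results concern the intrinsic error of the source. They are analytical, we report no measurement, and the extraction efficiency remains that of the photonic structure.

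\section{Theoretical details}
The emitter has states $|g\rangle$ and $|e\rangle$, starts in $|g\rangle$, and decays at the total, Purcell-enhanced rate $\gamma$. With $\sigma=|g\rangle\langle e|$ and $\hbar=1$, its rotating-wave Hamiltonian is
\begin{equation}
H=\Delta(t)\,\sigma^\dagger\sigma+\tfrac{i}{2}\left[\Omega(t)\sigma^\dagger-\Omega^*(t)\sigma\right].
\end{equation}
We first neglect dephasing and take the cavity to be spectrally much broader than the pulse. Both assumptions are relaxed later.

A coherent reference of amplitude $-\sqrt\gamma\,\alpha(t)$ is added to the fluorescence, for instance on a highly transmitting beam splitter. A photon in the combined field then corresponds to the jump operator $\sqrt\gamma A$, with $A=\sigma-\alpha(t)$. Between jumps the emitter state evolves with the generator~\cite{WisemanMilburn}
\begin{equation}
K=-iH-\tfrac\gamma2\sigma^\dagger\sigma+\gamma\alpha^*\sigma-\tfrac\gamma2|\alpha|^2,
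\qquad K+K^\dagger=-\gamma A^\dagger A .
\label{K}
\end{equation}
The master equation $\dot\rho=K\rho+\rho K^\dagger+\gamma A\rho A^\dagger$ is independent of $\alpha$, since the reference never reaches the emitter. We allow any bounded, piecewise continuous $\Delta$, $\Omega$ and $\alpha$, with $\Omega$ and $\alpha$ integrable, so the emitter always ends in $|g\rangle$.

We write $P_n$ for the probability of $n$ photons before any loss, and $g^{(2)}(0)=\langle n(n-1)\rangle/\langle n\rangle^2$. The indistinguishability is $M=\mathrm{Tr}\,G^2/(\mathrm{Tr}\,G)^2$, where $G$ is the operator whose kernel is the first-order correlation function. If a frequency-independent fraction $\eta$ of the emission is collected, a reference $-\sqrt{\eta\gamma}\,\alpha$ in the collected mode gives exactly this field attenuated by $\eta$. Neither $g^{(2)}(0)$ nor $M$ depends on $\eta$.

Two unnormalized vectors describe the counting statistics we need. They solve
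\begin{equation}
\dot\psi=K\psi,\quad \psi(-\infty)=|g\rangle,
\qquad
\dot\chi=-K^\dagger\chi,\quad \chi(+\infty)=|g\rangle .
\end{equation}
Thus $\psi(t)$ is the state when no photon has appeared before $t$, and $\langle\chi(t)|v\rangle$ is the amplitude for a state $v$ to give no photon after $t$. Such forward and backward states are familiar from monitored quantum systems~\cite{Gammelmark2013}. The overlap $\langle\chi|\psi\rangle$ is constant, and
\begin{equation}
P_0=|\langle\chi|\psi\rangle|^2,\qquad
P_1=\int|f|^2dt,\qquad f(t)=\sqrt\gamma\,\langle\chi|A|\psi\rangle .
\label{P01}
\end{equation}

For a unit vector $\phi=(c_g,c_e)$ we set $p=|c_e|^2=\sin^2(\theta/2)$ with $0\le\theta\le\pi$, $q=1-p$ and $m=c_g^*c_e$. Here $m$ is the mean dipole, and $|m|^2=pq$. In the basis formed by $\phi$ and $\phi_\perp=(c_e^*,-c_g^*)$,
\begin{equation}
A=\begin{pmatrix} m-\alpha & -c_g^{*2}\\ c_e^2 & -m-\alpha\end{pmatrix},
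\qquad \|A\phi\|^2=p^2+|m-\alpha|^2 .
\label{matrix}
\end{equation}

\section{Theoretical results and discussion}
Equation~(\ref{matrix}) shows the mechanism. Let $\phi(t)$ be the undamped trajectory under a $\pi$ pulse, so that $\phi$ ends in $|e\rangle$ and $\phi_\perp$ ends in $|g\rangle$. An emission that takes $\phi$ to $\phi_\perp$ is harmless, because no photon follows it. An emission that leaves the emitter in $\phi$ is followed by a second photon. To first order in $\gamma$,
\begin{equation}
P_2=\gamma\int|m-\alpha|^2dt .
\label{first}
\end{equation}
For $\alpha=0$ this is the usual re-excitation error~\cite{Fischer2018}. If $|\Omega|\le\Omega_m$, then $|\dot\theta|\le\Omega_m$ and it is at least $\pi\gamma/8\Omega_m$. For $\alpha=m$ it vanishes. On resonance, $m=\frac12\sin\theta$ and $\Omega=\dot\theta$. The required reference is therefore a copy of the drive precisely when $\dot\theta\propto\sin\theta$. As in self-induced transparency~\cite{McCall1969}, such an area equation selects the hyperbolic secant:
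\begin{equation}
p=\tfrac12\left[1+\tanh(t/\tau)\right],\qquad
m=\sqrt{pq}=\tfrac12\sech(t/\tau),\qquad \tau\dot p=2pq .
\label{sech}
\end{equation}

\medskip
We first solve this case at finite $\gamma$. Let $\eps=\gamma\tau$ and $h=\eps/2$, and choose
\begin{equation}
\Delta=0,\qquad
\Omega(t)=\frac{(1+h)^2}{\tau}\sech\frac t\tau,\qquad
\alpha(t)=\frac{2+h}{4}\sech\frac t\tau .
\label{protocol}
\end{equation}
The reference contains only $W=\gamma\int\alpha^2dt=h(1+h/2)^2\approx\eps/2$ photons. For every $\eps>0$ we find
\begin{equation}
P_0=0,\qquad
P_1=(1+h)^2\,e^{-W}\,\frac{\Gamma(1+h)\,\Gamma(2+h)}{\Gamma(2+2h)}
\;\ge\;1-\frac{\pi^2+3}{24}\,\eps^2 .
\label{exact}
\end{equation}
Since the one-photon component is the single wave packet $f$, $P_1$ is also the fidelity of the output with a pure single photon state.

To derive Eq.~(\ref{exact}), we set $\tau=1$ and let $p,q,m$ denote the functions in Eq.~(\ref{sech}). The scalar term of $K$ only multiplies $f$ by $e^{-W/2}$, so we drop it for now. Because $\Omega/2-\gamma\alpha=m$, the remaining equations are of Rosen--Zener type~\cite{RosenZener}:
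\begin{align}
\dot\psi_g&=-m\psi_e, & \dot\psi_e&=(1+h)^2m\psi_g-h\psi_e,\nonumber\\
\dot\chi_g&=-(1+h)^2m\chi_e, & \dot\chi_e&=m\chi_g+h\chi_e .
\end{align}
Substitution with $\dot p=-\dot q=2pq$ shows that the solutions with the required boundary values are
\begin{equation}
\psi=\left(q^{(1+h)/2},\;(1+h)\,p^{1/2}q^{h/2}\right),\qquad
\chi=\left(p^{(1+h)/2},\;-\frac{q^{1/2}p^{h/2}}{1+h}\right).
\end{equation}
These vectors are orthogonal. Hence $P_0=0$, and $\langle\chi|A|\psi\rangle=\chi_g\psi_e$ gives
\begin{equation}
f=\sqrt{2h}\,(1+h)\,e^{-W/2}\,p^{1+h/2}q^{h/2}.
\end{equation}
With $dt=dp/2pq$ we obtain $P_1=h(1+h)^2e^{-W}\int_0^1p^{1+h}q^{h-1}dp$. This beta integral is the expression in Eq.~(\ref{exact}).

For the inequality, let $L(h)=-\ln P_1$, which satisfies $L(0)=L'(0)=0$. The duplication formula for $\Gamma$ gives
\begin{equation}
L''=2+\left[\frac{2}{(1+h)^2}+\frac{3h}{2}\right]
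+\sum_{j\ge0}\left[\frac1{(j+\frac32+h)^2}-\frac1{(j+2+h)^2}\right].
\end{equation}
The first bracket is convex and equals $2$ at $h=0$ and at $h=1$. The sum decreases with $h$ from the value $\pi^2/3-3$. Thus $L''\le1+\pi^2/3$ on $[0,1]$, and $1-P_1\le L\le(\pi^2+3)h^2/6$ there. For $h>1$ the inequality is trivial.

\medskip
Next, we ask whether another pulse or another reference could do better. Consider any family of protocols with $|\Omega|\le\Omega_m$ in which $\gamma/\Omega_m\to0$ and $P_0\to0$. The detuning, the phase and duration of the drive, and the complex reference are arbitrary and may depend on $\gamma$. We prove that
\begin{equation}
P_{\ge2}\ \ge\ \left[C_*-o(1)\right]\left(\frac{\gamma}{\Omega_m}\right)^2,
\qquad C_*=\frac{21\pi^2}{128}-\frac43\approx0.286,
\label{bound}
\end{equation}
and that $C_*$ is attained. The constant arises as $C_*=\int_0^\pi IJ\,d\theta$, where
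\begin{align}
I(\theta)&=\int_0^\theta\sin^4\frac x2\,dx=\frac{3\theta}8-\frac{\sin\theta}2+\frac{\sin2\theta}{16},\nonumber\\
J(\theta)&=q^2+4pq=\frac78+\frac{\cos\theta}2-\frac{3\cos2\theta}8 .
\end{align}
Its value follows because $I$, $I\cos\theta$ and $I\cos2\theta$ integrate to $3\pi^2/16-1$, $-2/3$ and $1/3$.

The proof rests on an exact identity. Let $S=\|\psi\|^2$ and $R=\|\chi\|^2$. By Eq.~(\ref{K}), $\dot S=-\gamma\|A\psi\|^2$ and $\dot R=\gamma\|A\chi\|^2$, so $S$ decreases from $1$ to $P_0$ while $R$ increases to $1$. Put $\hat\chi=\chi/\sqrt R$ and let $\xi$ be a unit vector orthogonal to it. Equation~(\ref{P01}) and an integration by parts give
\begin{align}
P_{\ge2}&=\gamma\int\left[\|A\psi\|^2-|\langle\chi|A\psi\rangle|^2\right]dt
=\gamma\int\left[(1-R)\|A\psi\|^2+R\,|\langle\xi|A\psi\rangle|^2\right]dt\nonumber\\
&=\int\left[(1-S)\dot R+\gamma R\,|\langle\xi|A\psi\rangle|^2\right]dt .
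\label{identity}
\end{align}
Both terms are non-negative. Keeping only the first, and only times after $t$, we get
\begin{equation}
P_{\ge2}\ge[1-S(t)][1-R(t)]\quad\text{for all }t .
\label{SR}
\end{equation}

We now set $\Omega_m=1$. It suffices to consider sequences with $P_{\ge2}=O(\gamma^2)$, since any counterexample would contain one. In this proof $p,q,m,\theta$ refer to $\phi=\psi/\sqrt S$. We define $\Lambda=-\ln S$, so that $\dot\Lambda=\gamma(p^2+|m-\alpha|^2)$, and $z^2=|\langle\hat\chi|\phi\rangle|^2=P_0/RS$. There are three steps.

First, the reference cannot appreciably speed up the rotation of $\phi$. Equation~(\ref{K}) applied to $\tan(\theta/2)=|\psi_e/\psi_g|$ gives, almost everywhere,
\begin{equation}
|\dot\theta|\le1+\tfrac\gamma2+2\gamma|\alpha|
\le1+\tfrac{3\gamma}2+\sqrt\gamma+\sqrt\gamma\,\dot\Lambda .
\end{equation}
Here we used $|m|\le\frac12$ and $2\sqrt\gamma\,|m-\alpha|\le1+\gamma|m-\alpha|^2$. Multiply by a fixed continuous function $w(\theta)\ge0$ and integrate. Uniformly over intervals with $\Lambda(t_b)\le1$, this yields
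\begin{equation}
\int_{t_a}^{t_b}w(\theta(t))\,dt\ \ge\ \int_{\theta(t_a)}^{\theta(t_b)}w\,d\theta-o(1).
\label{speed}
\end{equation}
The choice $w=p^2$, $t_a=-\infty$ shows that
\begin{equation}
\Lambda(t)\ge\gamma\,[I(\theta(t))-o(1)]\quad\text{as long as }\Lambda\le1 .
\label{Lambda}
\end{equation}

Second, $\phi$ must approach $|e\rangle$ while $S$ is still close to one. Since $P_0\to0$, there are times $t_1<t_2$ at which $\Lambda=\sqrt\gamma$ and $\Lambda=2\sqrt\gamma$. Between them $1-S\ge\sqrt\gamma/2$, and Eq.~(\ref{SR}) gives $R\to1$. The first term of Eq.~(\ref{identity}) then requires $\int_{t_1}^{t_2}\|A\hat\chi\|^2dt=O(\sqrt\gamma)$. Moreover $\|A\phi\|\le|\alpha|+1\le\|A\hat\chi\|+2$, so
\begin{equation}
\gamma^{-1/2}=\int_{t_1}^{t_2}\|A\phi\|^2dt\le O(\sqrt\gamma)+8(t_2-t_1).
\end{equation}
Thus $t_2-t_1\to\infty$, and the interval contains a time $t_*$ with $\|A\hat\chi\|\to0$. By Eq.~(\ref{matrix}), the excited population $p_\chi$ of $\hat\chi(t_*)$ tends to zero. Since $z(t_*)\to0$ as well, $\theta(t_*)\to\pi$.

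Third, we bound the error accumulated on the way. Fix $\theta_0\in(0,\pi)$ and let $t_0<t_*$ be the first time with $\theta=\theta_0$. By Eq.~(\ref{Lambda}), $1-S(t_0)$ is at least a positive constant times $\gamma$, so Eq.~(\ref{SR}) gives $R(t_0)=1-O(\gamma)$. Hence $R\to1$, $S\to1$ and $z\to0$ uniformly on $[t_0,t_*]$. Up to phases, $\hat\chi$ approaches $\phi_\perp$ and $\xi$ approaches $\phi$ there, so that
\begin{equation}
p_\chi=q+o(1),\qquad
\alpha_1\equiv\frac{\langle\xi|\sigma\phi\rangle}{\langle\xi|\phi\rangle}=m+o(1),\qquad
\alpha_2\equiv\langle\hat\chi|\sigma\hat\chi\rangle=-m+o(1).
\end{equation}
The integrand in the last line of Eq.~(\ref{identity}) is exactly
\begin{equation}
\gamma R\left[(1-S)\left(p_\chi^2+|\alpha-\alpha_2|^2\right)+S(1-z^2)|\alpha-\alpha_1|^2\right].
\label{integrand}
\end{equation}
For $a,b\ge0$ with $a+b\le1$, one has $a|\alpha-\alpha_2|^2+b|\alpha-\alpha_1|^2\ge ab|\alpha_1-\alpha_2|^2$ for every $\alpha$. Expression~(\ref{integrand}) is therefore at least $\gamma(1-S)[J-o(1)]$. It is also non-negative, so by Eq.~(\ref{Lambda}) it is eventually at least $\gamma^2\max(IJ-\nu,0)$ throughout $[t_0,t_*]$, for any fixed $\nu>0$. Equation~(\ref{speed}) now gives
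\begin{equation}
\liminf P_{\ge2}/\gamma^2\ge\int_{\theta_0}^\pi\max(IJ-\nu,0)\,d\theta .
\end{equation}
Letting $\nu$ and $\theta_0$ go to zero proves Eq.~(\ref{bound}).

To attain the bound, apply a resonant square pulse of height $\Omega_m>3\gamma/2$ with $\alpha=\frac12\sin\theta$, where
\begin{equation}
\dot\theta=\Omega_m-\tfrac\gamma2\left[1+2\sin^2(\theta/2)\right]\sin\theta,\qquad\theta(0)=0 .
\end{equation}
Both fields are switched off when $\theta=\pi$. By Eq.~(\ref{K}), this $\theta$ is the angle of $\psi$. Therefore $\alpha=m$ and $P_0=0$, which implies $\xi=\phi$ up to a phase. The integrand~(\ref{integrand}) reduces to $\gamma R(1-S)J$. Using $R\le1$, $1-S\le\gamma\int p^2dt$ and $\dot\theta\ge\Omega_m-3\gamma/2$, we obtain
\begin{equation}
1-P_1\le\frac{C_*\,\gamma^2}{(\Omega_m-3\gamma/2)^2}.
\label{attain}
\end{equation}
This protocol needs a separately shaped reference. The hyperbolic secant needs only a copy of the drive, and at equal peak Rabi frequency its leading error is within a factor of $1.9$ of the optimum.

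\medskip
Furthermore, we resolve the remaining error by photon number and include the finite linewidth $\kappa$ of a micropillar. The emitter and field evolve with the generator $-iH+\sigma B^\dagger(t)-\sigma^\dagger B(t)$, where $B$ is the bosonic field at the emitter, initially in vacuum. For a resonant cavity with coupling $g_c$, and leaky modes with rate $\gamma_0$,
\begin{equation}
C(t-s)=[B(t),B^\dagger(s)]=\gamma_0\,\delta(t-s)+g_c^2\,e^{-\kappa|t-s|/2},\qquad
\gamma\equiv\int C\,dt=\gamma_0+\frac{4g_c^2}{\kappa}.
\end{equation}
The broadband model is the case $C=\gamma\delta$. Now $\Omega$ is the drive inside the cavity, and we subtract the field that a classical dipole $\alpha(t)$ would radiate. In the collected mode this is the reference filtered by the cavity line. The subtraction in the leaky modes is only bookkeeping, since it has no effect on the collected light.

Following Mollow's transformation~\cite{Mollow1975}, we apply $D^\dagger$ to the state, where $\dot D=(\alpha B^\dagger-\alpha^*B)D$. At late times this performs the subtraction. Since $D^\dagger BD=B+b$ with $b(t)=\int_{-\infty}^tC(t-s)\alpha(s)ds$, the coupling becomes $AB^\dagger-A^\dagger B$ and the drive becomes $\Omega-2b$. We use the pulses of Eq.~(\ref{protocol}), for which $\int|b|dt=O(\eps)$, and cut off $\alpha$ and $\Omega-2b$ at $|t|=T=3\tau\ln(1/\eps)$. For $\eps\to0$ the result is
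\begin{equation}
P_2\le\frac{\eps^2}2+o(\eps^2),\qquad
P_3\le\frac{\pi^2-9}{24}\eps^2+o(\eps^2),\qquad
\langle n(n-1)\rangle\le\frac{\pi^2-5}{4}\eps^2+o(\eps^2),
\label{moments}
\end{equation}
with equality in the broadband model.

To show this, we note that the number of excitations is conserved after $T$ and equals the final photon number $n$. We expand the state at $T$ as $\sum_k\Psi_k$ in powers of the coupling, in the interaction picture of the drive. By Wick's theorem, $\|\Psi_k\|^2$ is a sum over $(2k-1)!!\le2^kk!$ pairings. Each pairing fixes which factors are $B$ and which are $B^\dagger$. Each pair integrates to at most $2\gamma T$, and the two time orderings give a factor $1/k!^2$. With $\|A\|\le2$ we find
\begin{equation}
\|\Psi_k\|^2\le(16\gamma T)^k/k! .
\end{equation}
The term $\Psi_k$ has $n\le k+1$. All terms with $k\ge3$ together therefore have norm $O((\gamma T)^{3/2})=o(\eps)$, even when weighted by $n$.

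The drive rotates the emitter along the trajectory of Eq.~(\ref{sech}) up to $O(\eps)$, and $\alpha=m+O(\eps)$. The term $\Psi_0$ has $n\le1$. By Eq.~(\ref{matrix}), the $n=2$ part of $\Psi_1$ has norm $O(\eps\sqrt{\gamma T})=o(\eps)$. Up to $o(\eps)$, the part of the state with $n\ge2$ is thus the two-photon part of $\Psi_2$,
\begin{equation}
-\iint_{s<t}p(s)\,\bigl[\,2m(t)\,|g\rangle+q(t)\,|e\rangle\bigr]\,B^\dagger(t)B^\dagger(s)|\mathrm{vac}\rangle\,ds\,dt .
\end{equation}
Its two terms have $n=2$ and $n=3$. Convolution with $C$ has operator norm at most $\gamma$. A two-photon state with time-ordered amplitude $F$ therefore has squared norm at most $\gamma^2\iint_{s<t}|F|^2$, with equality for $C=\gamma\delta$. Since $\int_{-\infty}^tp^2ds=\frac\tau2(-p-\ln q)$, the two bounds are
\begin{equation}
\eps^2\int_0^1(-p-\ln q)\,dp=\frac{\eps^2}2,\qquad
\frac{\eps^2}4\int_0^1\frac qp\,(-p-\ln q)\,dp=\frac{\pi^2-9}{24}\eps^2 .
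\end{equation}
This proves Eq.~(\ref{moments}). The two values add up to $(\pi^2+3)\eps^2/24$, which independently confirms the leading term of the exact solution.

For a finite linewidth, let $\beta$ be the mean photon number leaving through the cavity mode. In the weak coupling regime, $\beta\approx F_P/(F_P+1)$ with $F_P$ the Purcell factor. These photons are a subset of all photons, so $g^{(2)}(0)\le1.22\,\eps^2/\beta^2$ to leading order. In the broadband model, $G\ge|f\rangle\langle f|$ bounds the indistinguishability:
\begin{equation}
M\ge\frac{P_1^2}{\langle n\rangle^2}=1-\frac{\pi^2-1}{4}\eps^2+o(\eps^2).
\end{equation}

\medskip
Finally, we add two imperfections to the broadband model. The first is an amplitude or phase error of the reference, $\alpha=(1+\zeta)m$ with $|\zeta|^2=O(\eps)$. It gives $\Psi_1$ an $n=2$ part of weight $|\zeta|^2\eps/2$, in agreement with Eq.~(\ref{first}).

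The second is Markovian pure dephasing at a rate $\gamma_d(t)=O(\gamma)$. We represent it by another white-noise field coupled through $\sqrt{\gamma_d/2}\,\sigma_z$, to which the same expansion applies. It flips the emitter between $\phi$ and $\phi_\perp$ at the rate $2\gamma_dpq$, and so causes an inversion error $\eps_d=\int2\gamma_dpq\,dt$. An extra photon requires one such flip and one radiative flip, in either order. The added two-photon probability is
\begin{equation}
\gamma\int2\gamma_dpq\left[\int_{-\infty}^tp^2ds+\int_t^\infty q^2ds\right]dt
=\frac\eps2\int2\gamma_dpq\,(-1-\ln pq)\,dt\equiv\frac{c_d}{2}\,\eps\,\eps_d .
\end{equation}
For constant $\gamma_d$ the weight is uniform in $p$, and $c_d=1$. For phonon damping with $\gamma_d\propto\Omega^2$~\cite{Ramsay2010} the weight is $6pq\,dp$, and $c_d=2/3$. These contributions belong to orthogonal states, so they add:
\begin{equation}
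g^{(2)}(0)=\eps\left[\frac{\pi^2-5}4\,\eps+|\zeta|^2+c_d\,\eps_d\right]+o(\eps^2).
\label{budget}
\end{equation}
Without the reference, $g^{(2)}(0)=\eps$ to leading order. The bracket is therefore the suppression factor.

As an illustration of the broadband formulas, we take the lifetime of $221$~ps measured in Ref.~\cite{Unsleber2015} and $\tau=3$~ps, which is an intensity full width of $5.3$~ps. Then $\eps=0.0136$. The reference lowers the intrinsic $g^{(2)}(0)$ from $1.4\times10^{-2}$ to $2.2\times10^{-4}$, and Eq.~(\ref{exact}) gives $P_1>0.9999$. With an assumed phase error of $0.1$~rad and a phonon-induced inversion error of $2\,\%$, Eq.~(\ref{budget}) gives $5.4\times10^{-4}$. The gain can also be expressed as a drive strength. Reaching $1-P_1=10^{-4}$ with a bare $\pi$ pulse takes $\Omega_m\approx3900\,\gamma$ or more. The hyperbolic secant with its reference needs $75\,\gamma$, and the optimal protocol needs $55\,\gamma$.

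These figures are predictions of a two-level model. The reference does not remove light from spectator QDs or stray laser light in other modes, both of which can contribute to measured values~\cite{Unsleber2015,Ding2025}. It also does not repair the loss of inversion and indistinguishability caused by dephasing. Phonon sidebands~\cite{IlesSmith2017} lie outside the model. We expect the sideband part of the early emission to escape cancellation, to the extent that the cavity transmits it.

\section{Conclusion}
The linear re-excitation error of pulsed resonance fluorescence is a coherent field and can be subtracted in full. For a hyperbolic secant drive and a broadband cavity, a weak copy of the pulse is sufficient. The ideal output then has no vacuum component and a single photon fidelity of at least $1-(\pi^2+3)(\gamma\tau)^2/24$. No drive and no coherent reference can improve on this quadratic scaling for a broadband two-level source, and the best prefactor at fixed peak Rabi frequency is $21\pi^2/128-4/3$. The method needs neither a filter nor a third level, so it applies directly to the resonantly driven microcavity sources now in use.

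\end{document}
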